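\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\title{The First Jacobi Multiplicity of Null-Torsion \\ Holomorphic Curves in the 6-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The lowest Jacobi eigenvalue of a compact null-torsion holomorphic curve in the round $6$-sphere is $-2$. For a curve of genus $g$ and area $4\pi d$, Madnick proved that its multiplicity $m_1$ equals $4d$ when $d>2g-2$, and in particular when $g\leq 6$.

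We show that this formula does not hold in every genus. There is an embedded null-torsion curve with $g=41$, $d=80$ and $m_1=4d+2$, so the inequality $d>2g-2$ cannot be relaxed. There are also immersed curves of arbitrarily large area with $m_1\geq 5d+14$. In the positive direction, we prove an inequality between genus and area which implies that $m_1=4d$ whenever $g\leq 13$.
\end{abstract}

\section{Introduction}

\subsection{Background: Minimal Surfaces in Spheres}

Let $u\colon\Sigma\to\Sph^{2n}$ be a minimal immersion of a closed, connected, oriented surface of genus $g$ and area $A$ into the unit sphere. The second variation of area at $u$ is governed by the \textit{Jacobi operator}, an elliptic operator on normal vector fields. We write $\lambda_1$ for its lowest eigenvalue and $m_1$ for the multiplicity of $\lambda_1$.

Simons \cite{simons} showed that $-2$ is always an eigenvalue. If $u$ is superminimal, the work of Ejiri \cite{ejiri} gives $\lambda_1=-2$ and identifies the eigenspace with the holomorphic sections of the normal bundle. Riemann-Roch then yields
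\begin{equation}\label{eq:Ejiri}
m_1\geq \frac{A}{\pi}+(n-3)\chi(\Sigma).
\end{equation}
Equality holds when $g=0$, by Ejiri, and in every genus when $n=2$, by Montiel and Urbano \cite{MU}. Madnick \cite[\S1.4]{madnick} asked whether it always holds.

Recent work has concentrated on the Morse index and nullity. Ball and Madnick computed both for the Boruvka spheres \cite{BM1}, and bounded both for superminimal surfaces of any genus \cite{BM2}. Chen, Huang and Xu \cite{CHX} related the energy index and nullity to the signature of a period form.

\subsection{Background: Holomorphic Curves in the $6$-Sphere}

The octonions give $\Sph^6$ an almost-complex structure whose holomorphic curves are minimal surfaces. Bryant \cite{bryant} singled out the \textit{null-torsion} curves, which are superminimal and linearly full. For these the binormal Gauss map $b_u\colon\Sigma\to\CP^6$ is holomorphic, and $A=4\pi d$, where $d$ is the degree of $b_u$. By Bryant and Rowland \cite{rowland}, embedded examples exist in every conformal class. Their cones are associative, and the number $m_1$ enters the deformation theory of associative $3$-folds with conical singularities; see Bera \cite{bera}.

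For null-torsion curves, \eqref{eq:Ejiri} reads $m_1\geq 4d$. The main theorem of \cite{madnick} is that
\begin{equation}\label{eq:Madnick}
m_1=4d\quad\text{if } d>2g-2,
\end{equation}
and that this hypothesis is automatic for $g\leq 6$. To our knowledge, it has remained open whether any hypothesis is needed.

\subsection{Main Results}

As in \cite{madnick}, a null-torsion holomorphic curve is always closed, connected, immersed without branch points, and not totally geodesic. Our first result enlarges the range of genera in which equality is automatic.

\begin{thm}\label{thm:Low}
Let $u\colon\Sigma\to\Sph^6$ be a null-torsion holomorphic curve of genus $g$ and area $4\pi d$. If $g\leq 13$, or if $d\leq 24$, then $m_1=4d$.
\end{thm}

The proof rests on the inequality $d(d-13)\geq(48-d)(g-1)$ for curves that are not multiple covers. We obtain it from the adjunction formula on $\Sigma\times\Sigma$.

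Our principal result is that the hypothesis in \eqref{eq:Madnick} cannot be removed, nor even weakened to $d\geq 2g-2$.

\begin{thm}\label{thm:Example}
There is an embedded null-torsion holomorphic curve in $\Sph^6$ of genus $g=41$ and area $4\pi d$, where $d=80=2g-2$, such that
$$m_1=322=4d+2.$$
\end{thm}

Thus Madnick's question has a negative answer already among embedded null-torsion curves. To construct the example, we start from an explicit plane curve of degree $10$ with icosahedral symmetry and lift it to $\CP^6$ by solving a linear differential equation. The symmetry forces the monodromy to be the quaternion group of order $8$.

The difference $m_1-4d$ can also be as large as a fixed fraction of the area.

\begin{thm}\label{thm:Excess}
There are immersed null-torsion holomorphic curves in $\Sph^6$ of arbitrarily large area $4\pi d$ such that $2g-2=3d$ and
$$m_1\geq 5d+14.$$
\end{thm}

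These are the unramified covers of a single curve, which comes from a Fuchsian equation with three singular points and finite monodromy in $\mathrm{G}_2$.

\subsection{Open Questions}

\begin{enumerate}
\item What is the least genus in which $m_1>4d$ occurs? Our results place it between $14$ and $41$. We do not settle the genera $14\leq g\leq 40$.
\item Is $m_1/d$ bounded among null-torsion curves? Is $m_1-4d$ bounded among the embedded ones?
\end{enumerate}

\subsection{Organization}

In \S\ref{sec:Prelim}, we recall Bryant's description of null-torsion curves and express $m_1$ in terms of the binormal Gauss map. Sections \ref{sec:Low}, \ref{sec:Example} and \ref{sec:Excess} prove the three theorems and can be read independently. A trace computation needed in \S\ref{sec:Excess} is carried out in the Appendix.

\section{Preliminaries}\label{sec:Prelim}

This section fixes notation and collects what we need from \cite{bryant} and \cite{madnick}.

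\subsection{Octonions}

Write $a^*$ for quaternionic conjugation, and let $\OO=\HH\oplus\HH$ with product
\begin{equation}\label{eq:CD}
(a,b)(c,e)=(ac-e^*b,\ ea+bc^*).
\end{equation}
We extend the product, the conjugation and the inner product $\langle\cdot,\cdot\rangle$ complex-linearly, and put $Q(v)=\langle v,v\rangle$. Thus $\HH_\C$ is the algebra of $2\times2$ matrices, with $Q=\det$. On $\C^7=\mathrm{Im}\,\OO_\C$ we have $vw=-\langle v,w\rangle+v\times w$ and
\begin{equation}\label{eq:Cross}
v\times(v\times w)=\langle v,w\rangle v-Q(v)w.
\end{equation}
Let $G=\mathrm{Aut}(\OO_\C)$, the complexification of $\mathrm{G}_2$. For $p,q\in\mathrm{SL}_2(\C)\subset\HH_\C$, the map
$$R_{p,q}(x,y)=(pxp^{-1},\,qyp^{-1})$$
belongs to $G$.

Let $\Lambda\subset\CP^6$ be the quadric $Q=0$. For $[v]\in\Lambda$, the space $\Ann(v)=\{w\in\C^7\colon v\times w=0\}$ is isotropic of dimension $3$. A holomorphic curve $[v]$ in $\Lambda$ is \textit{horizontal} if $v\times v'=0$, where the prime is the derivative in a local coordinate. This condition is preserved by $G$.

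\subsection{Null-Torsion Curves and Horizontal Curves}

Each null line lies in $T^{1,0}_p\Sph^6$ for exactly one $p$. This defines a smooth fibration $\pi\colon\Lambda\to\Sph^6$ with fiber $\CP^2$. The following is due to Bryant \cite[\S4]{bryant}. We recall the argument to keep track of immersedness.

\begin{prop}\label{prop:Bryant}
The binormal Gauss maps of null-torsion holomorphic curves are exactly the horizontal holomorphic immersions $b\colon\Sigma\to\Lambda$ whose image is not a line. The curve is recovered as $u=\pi\circ b$.
\end{prop}

\begin{proof}
Write $b=[f_3]$ for a local $\mathrm{SU}(3)$-frame $(f_1,f_2,f_3)$ along $u=\pi\circ b$, with coframe $\zeta_j$ and connection forms $\gamma_{jk}$ as in \cite[\S3.1]{madnick}. Then $\Ann(f_3)$ is spanned by $f_3,\overline f_1,\overline f_2$, and
$$df_3=\textstyle\sum_j\gamma_{j3}f_j+\frac12(\zeta_1\overline f_2-\zeta_2\overline f_1)-\frac12\overline\zeta_3u.$$
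So $b$ is a horizontal holomorphic immersion exactly when $\gamma_{13}=\gamma_{23}=\zeta_3=0$ and $\zeta_1,\zeta_2$ are $(1,0)$-forms with no common zero. Rotate the frame so that $\zeta_2=0$. The conditions now say that $u$ is a holomorphic immersion and that $(f_1,f_2,f_3)$ is a Frenet frame with zero torsion. Writing $\zeta=\zeta_1$ and $\gamma_{21}=\kappa\zeta$, the Frenet equations are
\begin{equation}\label{eq:Frenet}
\begin{aligned}
df_3&=\gamma_{33}f_3+\tfrac12\zeta\overline f_2, &
d\overline f_2&=-\tfrac12\overline\zeta f_3-\gamma_{22}\overline f_2-\kappa\zeta\overline f_1,\\
d\overline f_1&=\overline\kappa\overline\zeta\,\overline f_2-\gamma_{11}\overline f_1-\tfrac12\zeta u,\qquad &
du&=\overline\zeta\,\overline f_1+\zeta f_1,
\end{aligned}
\end{equation}
together with their conjugates. The image of $b$ is a line exactly when $\kappa\equiv0$, that is, when $u$ is totally geodesic.
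\end{proof}

Let $u$ be null-torsion. The function $\kappa$ represents a holomorphic section of a line bundle, and its divisor $F$ satisfies \cite[Proposition 3.3]{madnick}
\begin{equation}\label{eq:DegF}
\deg F=d+6g-6.
\end{equation}
Let $\FF_j$ be the span of the first $j$ of the vectors $f_3,\overline f_2,\overline f_1,u,f_1,f_2,\overline f_3$. By \eqref{eq:Frenet}, this is the osculating flag of $b_u=[v]$. In particular $b_u$ is linearly full, and
\begin{equation}\label{eq:Flag}
\FF_j^\perp=\FF_{7-j},\qquad \FF_3=\Ann(v).
\end{equation}
The six maps $\FF_j/\FF_{j-1}\to K_\Sigma\otimes\FF_{j+1}/\FF_j$ induced by differentiation have divisors $0,F,0,0,F,0$. Hence the vanishing sequence of $b_u$ at $p$ is
\begin{equation}\label{eq:Orders}
(0,\ 1,\ k+1,\ k+2,\ k+3,\ 2k+3,\ 2k+4),\qquad k=1+\mathrm{ord}_pF.
\end{equation}

\subsection{The First Multiplicity}

Let $L=b_u^*\mathcal O(1)$, a line bundle of degree $d$. By the first equation of \eqref{eq:Frenet}, it is the bundle called $L_B^*$ in \cite{madnick}. The next formula follows quickly from the results of that paper.

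\begin{prop}\label{prop:M1}
Every null-torsion holomorphic curve satisfies $m_1=4d+2h^1(L)$.
\end{prop}

\begin{proof}
Let $\widehat N$ be the bundle spanned by $f_2$ and $\overline f_3$, with the holomorphic structure given by the normal connection. By \cite[Proposition 4.6]{madnick}, $m_1=4d+2h^1(\widehat N)$. By \eqref{eq:Frenet}, the span $L_N$ of $f_2$ is a holomorphic subbundle of $\widehat N$ with quotient $L$. Its degree is $d+2g-2$ by \cite[Proposition 3.3]{madnick}. Hence $H^1(L_N)=0$ and $H^1(\widehat N)\cong H^1(L)$.
\end{proof}

\section{Genus and Area: Proof of Theorem \ref{thm:Low}}\label{sec:Low}

\subsection{Strategy of Proof}

The aim of this section is the following inequality.

\begin{prop}\label{prop:Ineq}
Let $u$ be a null-torsion holomorphic curve for which $b_u$ is birational onto its image. Then
\begin{equation}\label{eq:Ineq}
d(d-13)\geq(48-d)(g-1).
\end{equation}
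\end{prop}

For $g=0$, this reads $(d-6)(d-8)\geq0$. It excludes $d=7$, in agreement with a theorem of Fern\'andez \cite{fernandez}. We first explain how it gives the theorem.

\begin{proof}[Proof of Theorem \ref{thm:Low}]
Suppose that $m_1\neq4d$. Then $h^1(L)>0$, so $d\leq2g-2$. Factor $b_u$ through the normalization $\Sigma'$ of its image. As $b_u$ is an immersion, $\Sigma\to\Sigma'$ is unramified and $\Sigma'\to\Lambda$ is an immersion. The degree and genus of $\Sigma'$ therefore satisfy both $d'\leq2g'-2$ and \eqref{eq:Ineq}.

If $d'\leq24$, these give $d'-13\geq\frac12(48-d')$, that is, $3d'\geq74$, a contradiction. Hence $2g-2\geq d\geq d'\geq25$, and so $g\geq14$.
\end{proof}

\subsection{The Curve of Orthogonal Pairs}

Assume that $b_u=[v]$ is birational onto its image. On $\Sigma\times\Sigma$, consider the holomorphic section
$$S(s,t)=\langle v(s),v(t)\rangle$$
of $L\boxtimes L$. Away from $F$, the vectors $v,\dots,v^{(j-1)}$ are a basis of $\FF_j$. Since $\FF_1^\perp=\FF_6$, the section $S$ vanishes to order exactly $6$ along the diagonal $\Delta$. Define an effective divisor $Z$ by
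$$\mathrm{div}(S)=6\Delta+Z.$$
Because $b_u$ is linearly full, $Z$ contains no fiber of either projection.

\begin{lem}\label{lem:Reduced}
The divisor $Z$ is reduced.
\end{lem}

\begin{proof}
Suppose that a component has multiplicity $a\geq2$, and let $(p,p')$ be a general point of it. Then $p,p'\notin F$, and $b_u(p)\neq b_u(p')$ by birationality. Choose coordinates $s,t$ centered at $p,p'$ in which the component is $s=t$. Let $v(s)$ and $w(t)$ be local lifts of $b_u$. Since $\langle v(s),w(t)\rangle$ is $(s-t)^a$ times a unit, at the origin we have
$$\langle v^{(i)},w^{(j)}\rangle=0\ \text{ if } i+j<a,\qquad \langle v^{(i)},w^{(j)}\rangle\neq0\ \text{ if } i+j=a.$$

Suppose $a=2$. Then the pairing between $\Ann(v)=\mathrm{span}(v,v',v'')$ and $\Ann(w)=\mathrm{span}(w,w',w'')$ is nondegenerate. These spaces are isotropic, so they meet only in $0$. But by \eqref{eq:Cross} both contain $v\times w$, and if $v\times w=0$ then both contain $v$. This is a contradiction.

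Suppose $3\leq a\leq5$. Then $w^{(a-3)}$ is null and orthogonal to the maximal isotropic space $\FF_3(p)$, so it lies in $\FF_3(p)$. By \eqref{eq:Flag} it is orthogonal to $v'''$, again a contradiction.

Finally, if $a\geq6$, then $w\in\FF_6(p)^\perp=\C v$, contrary to $b_u(p)\neq b_u(p')$.
\end{proof}

\begin{lem}\label{lem:Mult}
The multiplicity of $Z$ at $(p,p)$ is $2\,\mathrm{ord}_pF$.
\end{lem}

\begin{proof}
Expand $v$ in the constant basis $f_3,\overline f_2,\dots,\overline f_3$ given by the frame at $p$. Its components $v_0,\dots,v_6$ vanish at $p$ to the orders \eqref{eq:Orders}, and $S=\sum_jc_jv_j(s)v_{6-j}(t)$ with all $c_j\neq0$. The leading monomials of the seven terms are distinct, and each has degree $2k+4$. Removing $6\Delta$ leaves multiplicity $2k-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Ineq}]
The class $H=L\boxtimes L$ satisfies $H^2=2d^2$ and $H\cdot\Delta=2d$, while $\Delta^2=2-2g$. The curve $Z=H-6\Delta$ has degree $d-6$ over each factor. Thus
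$$Z^2=2d^2-24d-72(g-1),\qquad K_{\Sigma\times\Sigma}\cdot Z=4(d-6)(g-1).$$
Let $g_i$ be the geometric genera of the components of $Z$. By Lemma \ref{lem:Reduced}, the adjunction formula applies:
$$Z^2+K_{\Sigma\times\Sigma}\cdot Z=\sum_i(2g_i-2)+\sum_{P\in Z}2\delta_P.$$
By Riemann-Hurwitz, the first sum is at least $2(d-6)(g-1)$. A point of multiplicity $m$ has $2\delta_P\geq m(m-1)$, so Lemma \ref{lem:Mult} shows that the second sum is at least $2\deg F$. Using \eqref{eq:DegF}, we obtain
$$2d^2-24d-72(g-1)+2(d-6)(g-1)\geq2d+12(g-1),$$
which is \eqref{eq:Ineq}.
\end{proof}

\section{An Embedded Curve of Genus 41: Proof of Theorem \ref{thm:Example}}\label{sec:Example}

\subsection{Strategy of Proof}

We will construct a horizontal curve whose hyperplane bundle is canonical.

\begin{prop}\label{prop:Canonical}
There are a Riemann surface $\Sigma$ of genus $41$ and a horizontal holomorphic embedding $b\colon\Sigma\to\Lambda$ with $b^*\mathcal O(1)\cong K_\Sigma$.
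\end{prop}

To pass from an embedding in $\Lambda$ to an embedding in $\Sph^6$, we use general position.

\begin{lem}\label{lem:Generic}
Let $b\colon\Sigma\to\Lambda$ be a horizontal holomorphic embedding whose image is not a line. Then $\pi\circ h\circ b$ is an embedding for almost every $h\in G$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:Bryant}, only injectivity is in question. By the Bruhat decomposition, the $G$-orbits in $\Lambda\times\Lambda$ correspond to the Weyl group orbits on ordered pairs of short roots, so there are four. They must be the four nonempty invariant sets
$$\{[v]=[w]\},\quad\{[v]\neq[w],\ v\times w=0\},\quad\Omega=\{\langle v,w\rangle=0,\ v\times w\neq0\},\quad\{\langle v,w\rangle\neq0\}.$$
The orbit $\Omega$ has real dimension $18$. The pairs of distinct points in a common fiber of $\pi$ form a submanifold $\Omega_0$ of real dimension $6+4+4=14$. It lies in $\Omega$, because $T^{1,0}_p\Sph^6$ is isotropic and meets $\Ann(f_3)$ only in $\C f_3$.

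Since $b$ is linearly full, $(b\times b)^{-1}(\Omega)$ is a finite union of manifolds of real dimension at most $2$. As $G$ is transitive on $\Omega$, the triples $(h,z_1,z_2)$ with $(hb(z_1),hb(z_2))\in\Omega_0$ form a finite union of manifolds of dimension at most $\dim_{\mathbb R}G+2-4$. Their projection to $G$ has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Example}]
Apply Lemma \ref{lem:Generic} to the curve of Proposition \ref{prop:Canonical}. We obtain an embedded null-torsion curve of genus $41$ with $L\cong K_\Sigma$. Thus $d=80$ and $h^1(L)=1$, and Proposition \ref{prop:M1} gives $m_1=322$.
\end{proof}

The rest of this section proves Proposition \ref{prop:Canonical}.

\subsection{Lifting Plane Curves}

Let $x$ be a local holomorphic map to $\C^3=\mathrm{Im}\,\HH_\C$ with $Q(x)\neq0$. Call a holomorphic $\HH_\C$-valued map $y$ a \textit{companion} of $x$ if
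\begin{equation}\label{eq:Companion}
y'x=yx',\qquad Q(y)=-Q(x).
\end{equation}
This is a complex form of the equation for two spheres with radii in the ratio $1:3$ rolling on one another. For its $\mathrm G_2$ symmetry, see \cite{agrachev, BorMont}.

The first equation makes $Q(y)/Q(x)$ constant. So companions exist locally, and any two differ by left multiplication by a unique constant in $\mathrm{SL}_2(\C)$. The equations do not depend on the coordinate. If $y$ is a companion of $x$, then $hy$ is a companion of $hx$ for any nonvanishing function $h$, and $yp^{-1}$ is a companion of $pxp^{-1}$ for any $p\in\mathrm{SL}_2(\C)$.

\begin{lem}\label{lem:Lift}
If $y$ is a companion of $x$, then $[x:y]$ is a horizontal curve in $\Lambda$.
\end{lem}

\begin{proof}
The vector $v=(x,y)$ is null, and \eqref{eq:CD} gives $vv'=(xx'-(y')^*y,\ y'x-yx')$. Since $y'=yx'x^{-1}$ and $x^2=-Q(x)=Q(y)$, we have $(y')^*y=Q(y)x^{-1}x'=xx'$. Hence $vv'=0$.
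\end{proof}

\subsection{An Icosahedral Plane Curve}

Let $\varphi=\frac12(1+\sqrt5)$. Consider the dodecahedron whose vertices are $(\pm1,\pm1,\pm1)$ and the cyclic permutations of $(0,\pm\varphi^{-1},\pm\varphi)$. Its rotation group is $A_5$. The planes perpendicular to its ten vertex axes are cut out by the invariant polynomial
$$P(x)=\prod_{\pm,\pm}(x_1\pm x_2\pm x_3)\prod_{j\in\mathbb Z/3}(\varphi^{-2}x_j^2-\varphi^2x_{j+1}^2).$$
We define
$$C=\big\{Q^5+50\sqrt5\,P=0\big\}\subset\CP^2,\qquad Q=x_1^2+x_2^2+x_3^2,$$
and let $X$ be the normalization of $C$. Genus $6$ curves with an $A_5$-action, and their maps to this plane, are studied in \cite{DFL} as part of the Wiman-Edge pencil. We check what we need directly.

\begin{lem}\label{lem:Plane}
The curve $C$ has the following properties.
\begin{enumerate}
\item[(a)] It meets the conic $Q=0$ in one orbit of $20$ smooth points. At each of them, in a suitable matrix model of $\HH_\C$, it is parametrized by
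$$x(w)=\begin{pmatrix}\epsilon(w)&1\\ w&-\epsilon(w)\end{pmatrix},\qquad \epsilon(w)=O(w^5).$$
The stabilizer is generated by conjugation by $p=\diag(\omega,\omega^{-1})$, where $\omega=e^{2\pi i/3}$, and
\begin{equation}\label{eq:Rotation}
px(w)p^{-1}=\omega^2x(\omega^2w).
\end{equation}
\item[(b)] Its singularities are $30$ nodes. Each lies on a mirror of the dodecahedron, and the half-turn that acts as $-1$ on this mirror exchanges the two branches.
\item[(c)] The curve $X$ is connected of genus $6$. The quotient $X/A_5$ is $\CP^1$, with four branch points, of orders $2,2,2,3$. The points over the first three are the smooth points of $C$ on the mirrors.
\item[(d)] We have $\mathcal O_X(1)\cong K_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The ten lines $P=0$ are real. So each meets the conic in two points, and no two of them meet on it. The group permutes the lines transitively, and a half-turn reversing a vertex axis exchanges the two points on the corresponding line. This gives one orbit of $20$ points.

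Choose the matrix model so that the vertex axis consists of diagonal matrices and the point is strictly upper triangular. In the affine coordinates $(w,\epsilon)$ above, $Q=-w-\epsilon^2$, and $P$ is $\epsilon$ times a unit. This gives the parametrization. Equation \eqref{eq:Rotation} follows from the invariance of $C$.

(b) Away from the conic we may work on the quadric $Q=1$. The reflection group $A_5\times\{\pm1\}$ has basic invariants of degrees $2,6,10$, and their Jacobian is the product of the equations of its $15$ mirrors. As $Q$ does not divide $P$, we may take these invariants to be $Q,P_6,P$. It follows that $C$ is smooth off the mirrors.

All mirrors are equivalent to $x_3=0$. Put $r=\sqrt5(x_1^2-x_2^2)$. On this mirror,
$$200\sqrt5\,P=\psi(r):=r^2(5-r^2)(5-3r),$$
and $C$ is given by $\psi=-4$. We have
$$\psi'(r)=5r(r-1)(r-2)(3r+5),$$
and the values of $\psi$ at $r=0,1,2,-\frac53$ are $0,8,-4,\frac{5000}{81}$. Thus $\psi+4$ has a double root at $r=2$ and three simple roots.

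The other mirrors meet this one along the rotation axes $(1,0,0)$, $(0,1,0)$, $(\varphi^{-1},\pm\varphi,0)$ and $(\varphi,\pm1,0)$. There $r=\sqrt5,-\sqrt5,-\frac53,1$, so none of these points lies on $C$. Each root of $\psi+4$ therefore gives two points of $C$, lying on this mirror only. The six points given by the simple roots are smooth.

At the two points with $r=2$, use $(r,x_3)$ as coordinates on $Q=1$. The invariants $P_6$ and $P$ are functions of $(r,x_3^2)$, and their Jacobian in these two variables is nonzero. Since $\partial P/\partial r=0$, we get $\partial P/\partial(x_3^2)\neq0$. The equation of $C$ therefore begins $c_1(r-2)^2+c_2x_3^2$, with $c_1c_2\neq0$. This is a node. Its branches are exchanged by $x_3\mapsto-x_3$, which acts on $\CP^2$ as the half-turn.

(c) Every component of $C$ meets the conic. By (a), $C$ is reduced and $A_5$ permutes its components transitively. Their number divides $10$, and it is not $2$ because $A_5$ is simple. Five conics or ten lines would meet in $40$ or $45$ nodes. Hence $C$ is irreducible, and $X$ has genus $36-30=6$.

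The $90$ smooth points on the mirrors are neither rotation axes nor points of the conic, so their stabilizers have order $2$. They form three orbits. Together with the orbit in (a), they already satisfy
$$2\cdot6-2=60\left(-2+\tfrac12+\tfrac12+\tfrac12+\tfrac23\right).$$
By Riemann-Hurwitz, the quotient is rational and has no further branch points.

(d) At each fixed point, a generator of the stabilizer acts by the same scalar on $TX$ and on the tautological bundle $\mathcal O_X(-1)$. This scalar is $-1$ for a half-turn and $\omega^2$ in \eqref{eq:Rotation}. Hence $K_X\otimes\mathcal O_X(-1)$ descends to $\CP^1$. It has degree $0$, so it is trivial.
\end{proof}

\subsection{The Monodromy}

Equation \eqref{eq:Companion} is singular where $C$ meets the conic. We first check that its solutions extend across these points.

\begin{lem}\label{lem:Extend}
In the setting of Lemma \ref{lem:Plane}(a), every companion $y$ extends holomorphically to $w=0$. Moreover, $y(0)\neq0$ and $y(w)p^{-1}=\omega^2y(\omega^2w)$.
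\end{lem}

\begin{proof}
We compute
$$x'x^{-1}=\frac1{w+\epsilon^2}\begin{pmatrix}\epsilon\epsilon'&\epsilon'\\ \epsilon-w\epsilon'&1+\epsilon\epsilon'\end{pmatrix}=\diag(0,w^{-1})+O(w^3).$$
Put $y=Y\diag(1,w)$. Then $Y^{-1}Y'$ is holomorphic at $0$, so $Y$ is holomorphic and invertible there. This proves the first two claims.

By \eqref{eq:Rotation}, the maps
$$y(w)p^{-1}=Y(w)\diag(\omega^2,\omega w),\qquad \omega^2y(\omega^2w)=Y(\omega^2w)\diag(\omega^2,\omega w)$$
are both companions of $px(w)p^{-1}$. So $Y(\omega^2w)Y(w)^{-1}$ is constant, and its value at $0$ is $1$.
\end{proof}

By Lemmas \ref{lem:Lift} and \ref{lem:Extend}, continuation of a companion gives a horizontal curve $\widetilde b=[x:y]$ on the universal cover $\widetilde X$ of $X$. Neither $x$ nor $y$ vanishes anywhere. The map $\widetilde b$ is an immersion because $[x]$ is.

Let $\widetilde A_5\subset\HH$ be the binary icosahedral group. Let $\Pi$ be the group of pairs $(\gamma,p)$, where $p\in\widetilde A_5$ and $\gamma$ is a lift to $\widetilde X$ of the automorphism of $X$ induced by $p$. There is an exact sequence
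$$1\to\pi_1(X)\to\Pi\to\widetilde A_5\to1.$$
Each $(\gamma,p)\in\Pi$ determines a unique $q\in\mathrm{SL}_2(\C)$ such that
\begin{equation}\label{eq:Equivariant}
\widetilde b\circ\gamma=R_{p,q}\circ\widetilde b.
\end{equation}
This defines a homomorphism $q\colon\Pi\to\mathrm{SL}_2(\C)$, with $q(\mathrm{id},-1)=-1$.

\begin{lem}\label{lem:Monodromy}
The groups $q(\Pi)$ and $q(\pi_1(X))$ are equal, and are isomorphic to the quaternion group $Q_8$.
\end{lem}

\begin{proof}
The quotient of $\Pi$ by $(\mathrm{id},-1)$ is the orbifold fundamental group of $X/A_5$. It has generators $\gamma_1,\dots,\gamma_4$ of orders $2,2,2,3$ with product $1$, where $\gamma_j$ fixes a point over the $j$th branch point. Choose lifts $(\gamma_j,p_j)\in\Pi$, and let $q_j$ be their images.

For $j\leq3$ we have $p_j^2=-1$, so $q_j^2=-1$. Lemma \ref{lem:Extend} gives $q_4=\pm1$, and therefore $q_1q_2q_3=\pm1$. These relations show that
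$$q(\Pi)=\{\pm1,\pm q_1,\pm q_2,\pm q_3\}\cong Q_8.$$
The group $q(\Pi)/q(\pi_1(X))$ is solvable, and it is a quotient of the perfect group $\widetilde A_5$. Hence it is trivial.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Canonical}}

Let $\Sigma$ be the quotient of $\widetilde X$ by the kernel of $q|_{\pi_1(X)}$. It is a connected unramified cover of $X$ of degree $8$, so its genus is $8\cdot5+1=41$. The map $\widetilde b$ descends to a horizontal immersion $b\colon\Sigma\to\Lambda$. As $x$ is nowhere zero, $L=b^*\mathcal O(1)$ is the pullback of $\mathcal O_X(1)$. Lemma \ref{lem:Plane}(d) gives $L\cong K_\Sigma$.

It remains to show that $b$ is injective. For $j=1,2,3$, consider the section
$$\sigma_j=\langle yxy^*,q_j\rangle\in H^0(L^3).$$
The group $\Pi$ acts on $\Sigma$. It preserves the zero set of $\sigma_j$, because $R_{p,q}$ conjugates $yxy^*$ by $q$, and $Q_8$ conjugates $q_j$ to $\pm q_j$.

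\medskip\noindent\textit{Step 1: $\sigma_j$ is not identically zero.} Suppose it were. Normalize locally so that $Q(x)=1$, and put $n=y^{-1}q_jy$. Then $\langle n,x\rangle=0$ and $n'=[n,x'x^{-1}]$. Since $x$ and $x'$ anticommute,
$$0=\langle n,x\rangle'=\langle n,[x'x^{-1},x]\rangle+\langle n,x'\rangle=3\langle n,x'\rangle.$$
Thus $n$ anticommutes with both $x$ and $x'$, so $n'=0$. This places $C$ in a line, which is false.

\medskip\noindent\textit{Step 2: the zeros of $\sigma_j$.} Suppose that $Q(x)\neq0$ and that $[x:y]$ is fixed by $R_{p,q}$, where $q\in q(\Pi)$, $p^2=-1$ and $pxp^{-1}=-x$. Then $qyp^{-1}=-y$, so $q=-ypy^{-1}$. Hence $q=\pm q_j$ for some $j\leq 3$, and $q$ anticommutes with $yxy^{-1}$. In other words, $\sigma_j$ vanishes at this point.

By \eqref{eq:Equivariant}, this applies to the fixed point of $\gamma_j$. So $\sigma_j$ vanishes at all $30\cdot8=240$ points of $\Sigma$ over the $j$th branch point. Since $\deg L^3=240$, it has no other zeros. In particular, no $\sigma_j$ vanishes over a node of $C$.

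\medskip\noindent\textit{Step 3: injectivity.} Suppose that $b(z_1)=b(z_2)=[x:y]$ with $z_1\neq z_2$. If $z_1$ and $z_2$ lie over the same point of $X$, then $qy=y$ for some $q\neq1$ in $q(\Pi)$. This is impossible, as $q-1$ is invertible and $y\neq0$.

Otherwise, $z_1$ and $z_2$ lie over the two branches of a node. By Lemma \ref{lem:Plane}(b), some $(\gamma,p)\in\Pi$ with $p^2=-1$ and $pxp^{-1}=-x$ sends $z_1$ to $z_2$. Then $R_{p,q}$ fixes $[x:y]$, so some $\sigma_j$ vanishes at $z_1$. This contradicts Step 2. \qed

\begin{rmk}
The component $\epsilon(w)$ vanishes to order exactly $5$. The fifth derivative in this direction is the first to leave $\Ann(v)$, so $k=3$ in \eqref{eq:Orders} at each of the $160$ points over the conic. These points account for all of $\deg F=80+6\cdot40=320$, as \eqref{eq:DegF} requires.
\end{rmk}

\section{Large Multiplicity: Proof of Theorem \ref{thm:Excess}}\label{sec:Excess}

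\subsection{Strategy of Proof}

We now seek a curve whose genus is so large that Riemann-Roch alone forces $h^1(L)>0$.

\begin{prop}\label{prop:Slope}
There is a null-torsion holomorphic curve with $2g-2=3d$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:Excess}]
This curve has connected unramified covers of every degree, and all of them satisfy $2g-2=3d$. Each has $h^0(L)\geq7$, because its binormal Gauss map is linearly full. Therefore
$$h^1(L)=h^0(L)-d+g-1\geq7+\tfrac12d,$$
and Proposition \ref{prop:M1} gives $m_1\geq5d+14$.
\end{proof}

To prove Proposition \ref{prop:Slope}, we produce a multivalued horizontal curve on $\CP^1\setminus\{0,1,\infty\}$ with local monodromies of orders $3,6,8$. We identify its global monodromy by letting the exponents at $\infty$ vary.

Two earlier works are closely related. Boalch and Paluba \cite{BP} studied $\mathrm G_2$ character varieties using the octonionic elements of order $3$ that appear below, and found finite groups generated by them. Roberts \cite[\S6]{roberts} suggested that rigidity in the finite group $\mathrm G_2(2)$ should lead to a differential equation of rank seven with finite monodromy.

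\subsection{Fuchsian Equations}

Let $\mathfrak b=\mathfrak h\oplus\mathfrak n$ be a Borel subalgebra of $\mathfrak g=\mathrm{Lie}(G)$, with simple roots $\alpha$ (short) and $\beta$ (long). The weights of $\C^7$ are $0,\pm\alpha,\pm(\alpha+\beta),\pm(2\alpha+\beta)$. Let $v_0$ be a highest weight vector. Define $\rho,\nu\in\mathfrak h$ by
$$\alpha(\rho)=\beta(\rho)=1,\qquad\alpha(\nu)=1,\quad\beta(\nu)=3.$$
On $\nu$, the positive roots take the values $1,3,4,5,6,9$, and the weights take the values $0,\pm1,\pm4,\pm5$. We will often use that the Weyl group contains $-1$.

Let $e_{-1}=e_{-\alpha}+e_{-\beta}$ be a sum of negative simple root vectors. Choose $e_1,e_5\in\mathfrak n$ with $[\rho,e_j]=je_j$ and $\mathfrak b=[e_{-1},\mathfrak n]\oplus\C e_1\oplus\C e_5$. We scale $e_1$ so that $(e_{-1},e_1)=1$ for the Killing form. Consider the equation
\begin{equation}\label{eq:Oper}
\Psi'=\Psi\,\big(e_{-1}+T(z)e_1+W(z)e_5\big)
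\end{equation}
for a $G$-valued function $\Psi$. Such an equation is called a \textit{$\mathrm G_2$-oper}.

The curve $[\Psi v_0]$ is horizontal. Indeed, $v_0\times e_{-1}v_0=0$, because $3\alpha+2\beta$ is not a weight. Wherever $T$ and $W$ are holomorphic, its vanishing sequence is $(0,1,\dots,6)$, because $v_0$ is a cyclic vector for $e_{-1}$.

Put $\vartheta=z\,d/dz$, $\Phi=\Psi z^{-\rho}$, $t=z^2T$ and $w=z^6W$. Then \eqref{eq:Oper} becomes
\begin{equation}\label{eq:Log}
\vartheta\Phi=\Phi E,\qquad E=e_{-1}-\rho+te_1+we_5.
\end{equation}
We use the normal form theorem of Kostant \cite{kostant} and Drinfeld-Sokolov \cite{DS}; see also \cite[Chapters 4 and 9]{frenkel}. It says the following. Let $B$ be a holomorphic $\mathfrak b$-valued germ at $0$. Then the equation $\vartheta\Phi=\Phi(e_{-1}+B)$ is brought to the form \eqref{eq:Log} by a unique holomorphic gauge transformation with values in $\exp\mathfrak n$. The resulting $t,w$ are polynomials in $B$ and its $\vartheta$-derivatives. If $B(0)=\lambda\in\mathfrak h$, then $t(0)=t_\lambda$ and $w(0)=w_\lambda$ are Weyl-invariant polynomials in $\lambda$, and $E(0)$ is conjugate to $e_{-1}+\lambda$.

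We say that \eqref{eq:Oper} has \textit{exponent $\lambda$} at $0$, or at $\infty$, if $t$ and $w$ are holomorphic there with values $t_\lambda$ and $w_\lambda$. Exponents at $1$ are defined using the coordinate $z-1$.

\begin{lem}\label{lem:Local}
Let $(\ell,r)$ be $(3,3)$ or $(6,1)$, and let $\lambda=\nu/\ell$. Let $t$ be a holomorphic germ with $t(0)=t_\lambda$. There is an $r$-jet with constant term $w_\lambda$, depending polynomially on the $r$-jet of $t$, such that for every $w$ with this jet the monodromy of \eqref{eq:Log} is conjugate to $\exp(2\pi i\lambda)$.
\end{lem}

\begin{proof}
Consider the auxiliary equation
\begin{equation}\label{eq:Miura}
\vartheta\Phi=\Phi(e_{-1}+H),\qquad H=-\lambda+H_1z+\dots+H_rz^r,\quad H_j\in\mathfrak h.
\end{equation}
Let $h=z^{-\lambda}\exp(\sum_jH_jz^j/j)$, and substitute $\Phi=Uh$ and $z=s^\ell$. Then
$$U^{-1}\,dU/ds=a_1(s^\ell)\,e_{-\alpha}+s^2a_2(s^\ell)\,e_{-\beta}$$
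with $a_1,a_2$ holomorphic. Take the solution with $U(0)=1$. By uniqueness, replacing $s$ by $e^{2\pi i/\ell}s$ conjugates $U$ by $\exp(-2\pi i\lambda)$. So the monodromy of \eqref{eq:Miura} is $\exp(-2\pi i\lambda)$, which is conjugate to its inverse.

For $E$ with values in $e_{-1}+\mathfrak b$, the quantity $\frac12(E,E)+(\rho,\vartheta E)$ is invariant under gauge transformations in $\exp\mathfrak n$. Indeed, under $\delta E=[E,n]+\vartheta n$, its two terms vary by $(e_{-1},\vartheta n)$ and $-(e_{-1},\vartheta n)$. The normal form $(\widetilde t,\widetilde w)$ of \eqref{eq:Miura} therefore has
$$\widetilde t=\tfrac12(H,H)+(\rho,\vartheta H)-\tfrac12(\rho,\rho).$$
For $1\leq j\leq r$, the coefficient of $z^j$ is $(j\rho-\lambda,H_j)$ plus a polynomial in $H_1,\dots,H_{j-1}$. Since $j\rho\neq\lambda$, we can choose the $H_j$, polynomially in the jet of $t$, so that $\widetilde t\equiv t$ modulo $z^{r+1}$. We prescribe the $r$-jet of $w$ to be that of $\widetilde w$.

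The equations with coefficients $(t,w)$ and $(\widetilde t,\widetilde w)$ now agree modulo $z^{r+1}$. A gauge transformation $\exp(z^jY)$, with $Y\in\mathfrak g$, changes the coefficient of $z^j$ by $(j+\ad E(0))Y$ and fixes the lower coefficients. This operator is invertible for $j>r$, since $r$ is the largest integer value of a root on $\lambda$. The two equations are thus formally gauge equivalent. A formal equivalence between Fuchsian systems converges, so their monodromies are conjugate.
\end{proof}

For each $\lambda\in\mathfrak h$, we now define an equation $\mathcal E_\lambda$ of the form \eqref{eq:Oper}, with
$$T=\frac{T_2(z)}{z^2(z-1)^2},\qquad W=\frac{W_6(z)}{z^6(z-1)^6},$$
where $T_2$ and $W_6$ are polynomials of degrees at most $2$ and $6$. We require exponents $\nu/3$, $\nu/6$, $\lambda$ at $0,1,\infty$, and we require $w$ to have the jets of Lemma \ref{lem:Local} at $0$ and $1$. These are $3$ interpolation conditions on $T_2$, followed by $4+2+1=7$ on $W_6$. They have a unique solution, which is polynomial and even in $\lambda$.

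Let $M_0(\lambda),M_1(\lambda)\in G$ be the monodromies around $0$ and $1$ of the solution equal to $1$ at a fixed base point. Choose the loops so that $M_0M_1$ is the monodromy around a large circle. Then:
\begin{enumerate}
\item[(i)] $M_0$ and $M_1$ are entire, even functions of $\lambda$.
\item[(ii)] $M_0$ is conjugate to $\exp(2\pi i\nu/3)$, and $M_1$ to $\exp(2\pi i\nu/6)$.
\item[(iii)] In every representation, $M_0M_1$ has the same eigenvalues as $\exp(2\pi i\lambda)$.
\end{enumerate}

\subsection{Finiteness of the Monodromy}

Let $\chi_7$ and $\chi_{14}$ be the characters of $\C^7$ and $\mathfrak g$. They separate the semisimple conjugacy classes of $G$. Since $\Lambda^2\C^7=\C^7\oplus\mathfrak g$, such a class is determined by its eigenvalues on $\C^7$.

For $n\in\C^7$ with $Q(n)=3$, let $\omega_n=\frac12(n-1)$, a cube root of unity in $\OO_\C$. Conjugation by $\omega_n$ is the map
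\begin{equation}\label{eq:Cn}
c_n(v)=\tfrac12\big(\langle n,v\rangle n-n\times v-v\big),\qquad v\in\C^7.
\end{equation}
If $n\in\HH$, then \eqref{eq:CD} gives $c_n=R_{\omega_n,1}$. As $G$ is transitive on $\{Q=3\}$, the maps $c_n$ form a conjugacy class of $G$. Comparing eigenvalues shows that it is the class of $\exp(2\pi i\nu/3)$. Note that $n$ is recovered linearly from the skew part of $c_n$.

In the same way, the class of $\exp(2\pi i\nu/6)$ contains
$$D=R_{-\omega_{n_0},1}=c_{n_0}R_{-1,1},\qquad n_0=\qi+\qj+\qk,$$
and $D^4=c_{n_0}$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:Trace}
Let $n=(x,y)\in\C^7$ with $Q(n)=3$. Put $\xi=-\frac12(\langle n,n_0\rangle+1)$ and $\eta=\xi^2+\frac12Q(y)$. Then
$$\chi_7(c_nD)=\eta-2,\qquad\chi_{14}(c_nD)=\xi^3-3\xi\eta-5\eta+5.$$
\end{lem}

\begin{prop}\label{prop:Finite}
The equation $\mathcal E_{\nu/8}$ has finite monodromy.
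\end{prop}

\begin{proof}
By (ii), each pair $(M_0(\lambda),M_1(\lambda))$ is conjugate to a pair $(c_n,D)$. The number $\langle n,n_0\rangle$ is the inner product of the vectors recovered from $M_0$ and $M_1^4$. By (i), $\xi$ is therefore an entire, even function of $\lambda$.

Let $\tau_\pm(\lambda)=\sum_\gamma\exp(\pm2\pi i\gamma(\lambda)/3)$, where $\gamma$ runs over the long roots $\beta$, $3\alpha+\beta$, $-3\alpha-2\beta$. These have sum zero, and their differences are three times the short roots. It follows that
$$\chi_7(\exp2\pi i\lambda)=\tau_+\tau_--2,\qquad\chi_{14}(\exp2\pi i\lambda)=\tau_+^3+\tau_-^3-5\tau_+\tau_-+5.$$
By (iii) and Lemma \ref{lem:Trace}, we get $\eta=\tau_+\tau_-$ and
$$0=\xi^3-3\tau_+\tau_-\xi-\tau_+^3-\tau_-^3=\prod_{j=0}^2\big(\xi-\omega^j\tau_+-\omega^{-j}\tau_-\big),\qquad\omega=e^{2\pi i/3}.$$
One of these entire factors vanishes identically. The map $\lambda\mapsto-\lambda$ fixes $\xi$ and exchanges the distinct functions $\tau_\pm$, so it must be the factor with $j=0$. Thus $\xi=\tau_++\tau_-$.

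Now take $\lambda=\nu/8$. The numbers $\gamma(\lambda)/3$ are $\frac18,\frac28,-\frac38$, so $\tau_\pm=\pm i$. Hence $\xi=0$ and $\eta=1$, which means that
$$\langle x,n_0\rangle=-1,\qquad Q(x)=1,\qquad Q(y)=2.$$
The component of $x$ orthogonal to $n_0$ has $Q=\frac23\neq0$. The maps $R_{p,q}$ with $pn_0=n_0p$ therefore act transitively on such $n$, and they commute with $D$. So we may assume that $n=(-\qi,1+\qi)$.

Let $\mathcal H\subset\HH$ be the ring of Hurwitz quaternions. Let $\mathcal I\subset\OO$ be the lattice generated by $\mathcal H\oplus\mathcal H$ and
$$\tfrac12(1+\qi,\,1+\qi),\qquad\tfrac12(1+\qj,\,1+\qk).$$
This is Coxeter's ring of integral octonions \cite{coxeter}; its closure under multiplication can be checked on generators using \eqref{eq:CD}. It contains $\omega_n$, $\omega_{n_0}$ and their inverses, and it is preserved by $R_{-1,1}\colon(a,b)\mapsto(a,-b)$. So $c_n$ and $D$ are real orthogonal maps preserving a lattice, and they generate a finite group.
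\end{proof}

\subsection{Proof of Proposition \ref{prop:Slope}}

Let $\Gamma$ be the monodromy group of $\mathcal E_{\nu/8}$, and let $\Sigma\to\CP^1$ be the associated compact Galois cover. No root takes an integer value on $\nu/8$, so the monodromy at $\infty$ is conjugate to $\exp(2\pi i\nu/8)$. The ramification indices over $0,1,\infty$ are thus $\ell=3,6,8$. The horizontal curve $b=[\Psi v_0]$ is single-valued on $\Sigma$ away from these three fibers.

Consider a point over $0$, with local coordinate $s=z^{1/\ell}$, and write $b=[v]$ with $v=\Phi v_0$. We have $\vartheta^jv=\Phi\,(\vartheta+E)^jv_0$. The vectors $(\vartheta+E)^jv_0$ with $0\leq j\leq6$ are holomorphic and form a basis, also at $z=0$, where they equal $E(0)^jv_0$. Hence the components of $v$ are a basis of solutions of a scalar equation with a regular singularity, whose indicial roots are the eigenvalues of $E(0)$. These are $0,\pm\frac1\ell,\pm\frac4\ell,\pm\frac5\ell$.

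The solutions are single-valued in $s$, so they are meromorphic in $s$, and their orders are $0,\pm1,\pm4,\pm5$. Thus $b$ extends over $s=0$ with vanishing sequence
$$(0,1,4,5,6,9,10).$$
In particular, it is an immersion there. The same argument applies over $1$ and $\infty$.

By Proposition \ref{prop:Bryant}, $b$ is the binormal Gauss map of a null-torsion curve. By \eqref{eq:Orders}, the divisor $F$ has multiplicity $2$ at each point of the three special fibers, and contains no other points. These fibers contain $(\frac13+\frac16+\frac18)|\Gamma|=\frac58|\Gamma|$ points. Riemann-Hurwitz and \eqref{eq:DegF} now give
$$2g-2=\tfrac38|\Gamma|,\qquad d=\tfrac54|\Gamma|-\tfrac98|\Gamma|=\tfrac18|\Gamma|.$$
Hence $2g-2=3d$. \qed

\section{Appendix: Proof of Lemma \ref{lem:Trace}}

The quadratic part of \eqref{eq:Cn} has rank one. So the traces of $c_nD$ on $\C^7$ and on $\Lambda^2\C^7$ are polynomials of degree at most $3$ in $n$. They are invariant under the maps $R_{p,q}$ with $pn_0=n_0p$, and hence are polynomials in $\langle x,n_0\rangle$, $Q(x)$ and $Q(y)$. On $Q(n)=3$, both sides of each claimed identity therefore have the form $P_0(\xi)+P_1(\xi)Q(y)$. It suffices to check the identities for real $n$ in two cases: when $y=0$, and when $y\neq0$ and $x$ is a multiple of $n_0$.

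Let $V_1,V_2$ be the standard representations of the two copies of $\mathrm{SL}_2(\C)$ in $R_{p,q}$. Then $\C^7=S^2V_1\oplus(V_1\otimes V_2)$ and $\mathfrak g=S^2V_1\oplus S^2V_2\oplus(S^3V_1\otimes V_2)$. Writing $a=2\,\mathrm{Re}\,p$ and $c=2\,\mathrm{Re}\,q$, we obtain
$$\chi_7(R_{p,q})=a^2-1+ac,\qquad\chi_{14}(R_{p,q})=a^2+c^2-2+(a^3-2a)c.$$

\noindent\textit{Case 1: $y=0$.} Here $c_nD=R_{-\omega_n\omega_{n_0},1}$. Thus $a=\frac12(\langle n,n_0\rangle-1)=-\xi-1$ and $c=2$. This gives $\chi_7=\xi^2-2$ and $\chi_{14}=-2\xi^3-5\xi^2+5$. Since $\eta=\xi^2$, these are the claimed values.

\medskip\noindent\textit{Case 2: $y\neq0$ and $x\in\mathbb Rn_0$.} Here $Q(y)=3-\frac13(2\xi+1)^2$, so $3\eta=\xi^2-2\xi+4$. The elements $n_0$ and $(0,y)$ generate a quaternion subalgebra $\HH'$ containing $n$. The elements of $\mathrm G_2$ that preserve $\HH'$ are the maps $R'_{p,q}$, defined as before with $\HH'$ in place of $\HH$.

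The involution $R_{-1,1}$ acts on $\HH'$ as conjugation by $n_0$. It therefore equals $R'_{n_0/\sqrt3,\,q}$ for some $q$ with $q^2=-1$. Hence $c_nD=R'_{p,q}$ with $p=\omega_n\omega_{n_0}n_0/\sqrt3$, so that
$$c=0,\qquad a=\frac{3+\langle n,n_0\rangle}{2\sqrt3}=\frac{1-\xi}{\sqrt3},\qquad a^2=\eta-1.$$
This gives $\chi_7=\eta-2$ and $\chi_{14}=\eta-3$. The latter is the claimed value, because $\xi^3+8=3\eta(\xi+2)$. \qed

\end{document}
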